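\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\bd}{\mathrm d}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A necessary and sufficient Levinson type condition]{Asymptotic solutions for linear ODEs on sectors: a necessary and sufficient Levinson type condition, and applications}
\author{Claude}
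\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems $Y'=(\La(z)+R(z))Y$ with holomorphic coefficients on a sectorial domain, where $\La$ is diagonal and $R$ is integrable at infinity. Cotti, Guzzetti and Masoero proved that a dichotomy for $\La$ along straight lines, on a domain of opening greater than $\pi$, gives a unique fundamental solution asymptotic to $\exp\int\La$.

We replace their hypothesis by a necessary and sufficient one, for any opening and with no assumption on the growth of $\La$. An asymptotic solution exists for every integrable $R$ if and only if each function $\re\int(\La_{ii}-\La_{jj})$ has connected superlevel sets, up to a bounded error on closed subsectors. It is unique if and only if none of these functions tends to $-\infty$ throughout the sector.

As applications, we recover the theorem of Cotti, Guzzetti and Masoero, and we find all sectors of existence and uniqueness for exponents of power type. We also exhibit a system covered by our theorem for which Levinson's dichotomy fails along every path going to infinity in a closed subsector.
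\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1. {\bf Perturbations of diagonal systems.} Let $\widetilde{\C^*}$ be the universal cover of $\C\setminus\{0\}$. Given an open interval $I\subseteq\R$, bounded or not, and a continuous function $\vartheta\colon I\to\R_{>0}$, consider the {\it sectorial domain}
\[
U=\{z\in\widetilde{\C^*}\colon \arg z\in I,\ |z|>\vartheta(\arg z)\}.
\]
Its {\it closed subsectors} are the sets $\{\arg z\in J,\ |z|\geq(1+\ep)\vartheta(\arg z)\}$, where $J\subset I$ is a non-degenerate compact interval and $\ep>0$. We study the equation
\begin{equation}\label{ode}
\frac{dY}{dz}=\bigl(\La(z)+R(z)\bigr)Y,\qquad z\in U,
\end{equation}
where $\La$ and $R$ are holomorphic $n\times n$ matrices and $\La$ is diagonal. Fix $z_o\in U$ and set
\[
Q(z)=\operatorname{diag}(q_1,\dots,q_n)=\int_{z_o}^z\La(\zeta)\,d\zeta,\qquad h_{ij}=\re(q_i-q_j).
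\]
An {\it asymptotic solution} is a fundamental matrix solution with $Ye^{-Q}\to I_n$ as $z\to\infty$ in every closed subsector. We call $R$ {\it integrable} if
\[
\iint_S|R(\rho e^{\ii\theta})|\,d\rho\,d\theta<\infty\qquad\text{for every closed subsector }S.
\]

G.\,Cotti, D.\,Guzzetti and D.\,Masoero \cite{CGM} asked for conditions under which \eqref{ode} has a unique asymptotic solution. Their main result \cite[Th.\,2.6]{CGM} gives sufficient ones. The domain is a union of half-planes, of opening greater than $\pi$. The matrix $R$ has {\it good decay}, which turns out to be equivalent to integrability. The matrix $\La$ satisfies the {\it $L$-condition}: each $h_{ij}$ is monotone, up to a bounded error, along the straight lines which sweep out $U$. The purpose of this paper is to settle the following question.

\begin{center}
{\bf Q:} {\it For exactly which pairs $(U,\La)$ does \eqref{ode} have an asymptotic solution\\ for every integrable $R$, and when is this solution unique?}
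\end{center}

\medskip
\noindent 1.2. {\bf Description of the main results.} The answer needs two definitions.

A real function $h$ on $U$ has {\it bounded passes} if for every closed subsector $S$ there are a closed subsector $S'$ and a constant $C$ such that any two points $z_1,z_2\in S$ can be joined by a path in $S'$ on which
\[
h\geq\min\{h(z_1),h(z_2)\}-C.
\]
We say that $(U,\La)$ satisfies the {\it pass condition} if $h_{ij}$ has bounded passes for every ordered pair $(i,j)$. The paths may depend on $(i,j)$. Nothing is required of their shape or length, and $h_{ij}$ need not be monotone along them.

We write $i\prec j$ if $h_{ij}\to-\infty$ as $z\to\infty$ in every closed subsector.

\begin{thm}[Theorem \ref{main}]\label{intro}
Equation \eqref{ode} has an asymptotic solution for every integrable $R$ if and only if $(U,\La)$ satisfies the pass condition. The solution is unique if and only if there is no pair with $i\prec j$.
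\end{thm}

When the solution is unique and $R=O(z^{-1-\delta})$, the error is $O(z^{-\delta})$, see Corollary \ref{rate}. We do not treat the variants for single subdominant columns and for systems with parameters, which are also studied in \cite{CGM}.

\medskip
\noindent 1.3. {\bf Applications.} First, we check that the $L$-condition implies the pass condition and excludes $i\prec j$. Hence \cite[Th.\,2.6, Cor.\,2.7]{CGM} are special cases of our results.

Second, suppose that each difference $q_i-q_j$ is asymptotic to a multiple of a positive power of $z$. Then existence and uniqueness hold precisely on the sectors containing exactly one Stokes ray for each unordered pair $\{i,j\}$, and existence alone on those containing at most one (Theorem \ref{power}). This removes the adequateness hypothesis from \cite[Th.\,3.10]{CGM} and adds a converse.

Third, Theorem \ref{intro} gives a unique asymptotic solution on $\{|z|>1\}\subset\widetilde{\C^*}$ for
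\[
Q=\operatorname{diag}\bigl(0,\ \ii\log^2z,\ 2\ii\log^2z+z^{\ii}\sqrt{\log z}\,\bigr).
\]
Here Levinson's dichotomy fails along every path going to infinity in a closed subsector (Proposition \ref{nodich}). So the pass condition is not an $L$-condition with curves in place of lines.

\medskip
\noindent 1.4. {\bf Some remarks on earlier work.} On a half-line, the basic result is due to N.\,Levinson \cite{Lev}; see \cite{BL} for later developments. There the dichotomy is known to be equivalent to the existence of bounded solutions for all integrable forcing terms \cite{Cop}. We borrow from that theory the use of the open mapping theorem. The real proof then uses forcing terms with compact support, which have no holomorphic analogue.

In the complex domain, the classical method sets up integral equations along paths on which the functions $h_{ij}$ are monotone \cite{Was,Olv,Fed}. For meromorphic systems, the sectors of existence and uniqueness are well understood through the Stokes phenomenon \cite{Sib90,Lod}. For systems with a large parameter, see \cite{KNPS} for local estimates in higher rank and \cite{LWZ} on local versus global block-diagonalization. For general holomorphic $\La$, the closest result known to us is the sufficient condition of \cite{CGM}, reviewed in \cite{Guz}.

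The fixed point method needs a domain which contains the integration paths of all its points. The pass condition does not provide one: each iteration replaces $S$ by a larger subsector. We argue differently. In the variable $\log z$, the pass condition forces the rescaled limits of $q_i-q_j$ to be univalent maps onto domains convex in the vertical direction. This step uses L.\,Zalcman's lemma \cite{Zal}. A theorem of W.\,C.\,Royster and M.\,Ziegler \cite{RZ} on such maps lets us construct solutions on a moving hyperbolic disc whose radius grows in small steps. These local solutions are then glued by an induction on $n$. The block reduction by a Riccati equation goes back to Y.\,Sibuya \cite{Sib58}. The gluing of local solutions, and the Cauchy transforms in the proof of necessity, are in the spirit of the Malgrange--Sibuya theory \cite{Sib90,Lod}.

\medskip
\noindent 1.5. {\bf Structure of the paper.} Sections \ref{snot}--\ref{smain} contain the notations and the main theorem. Sufficiency is proved in Sections \ref{sblow}--\ref{ssuff}, and necessity in Sections \ref{scut}--\ref{snec}. Section \ref{sL} deals with the $L$-condition, and Section \ref{sapp} with the other two applications.

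\section{A Levinson type theorem and its converse}

\subsection{Notations and preliminary notions}\label{snot}
Throughout this section we use the variable $w=x+\ii y=\log z$. Equation \eqref{ode} keeps its form, with coefficients $z\La$ and $zR$. We denote these again by $\La$ and $R$, and a prime means $d/dw$. Thus
\[
U=\{y\in I,\ x>\log\vartheta(y)\}\subset\Sigma:=\R+\ii I,\qquad Q'=\La,
\]
and $R$ is integrable if $R\in L^1(S,dx\,dy)$ for every closed subsector $S$.

The letters $S,S',S_1,\dots$ denote closed subsectors, and $J,J'$ denote compact subintervals of $I$. We write $S\Subset S'$ if $S$ is at positive distance from the complement of $S'$. Every $S$ admits such an $S'$. For a matrix $A$, let $|A|$ be the largest modulus of its entries, and put $\|A\|_P=\sup_P|A|$. The value of a constant $C$ may change from line to line. For $k\in\mathbb Z$ and $x\in\R$ we set
\[
P_k(J)=[k-1,k]+\ii J,\qquad E_x(J)=x+\ii J,
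\]
so that $P_k(J)\cap P_{k+1}(J)=E_k(J)$. If $P\subset\Sigma$ is compact, the translates $P+t$ lie in one closed subsector for all large $t$. By the mean value inequality, an integrable $R$ satisfies
\begin{equation}\label{sumR}
\sum_{k\geq k_0}\|R\|_{P+k}<\infty\qquad\text{for $k_0$ large}.
\end{equation}

A holomorphic function is {\it vertically convex} if it is univalent and its image meets every vertical line in a connected or empty set. Besides standard function theory, we use two results.

\smallskip
\noindent{\bf Zalcman's lemma} \cite{Zal}. {\it If a sequence $f_m$ of holomorphic functions is not normal on a domain, then along a subsequence there are points $a_m$ converging to a point of the domain, and numbers $\rho_m\to0^+$, such that $f_m(a_m+\rho_m\zeta)$ converges locally uniformly to a non-constant entire function.} Here normality allows the limit $\infty$.

\smallskip
\noindent{\bf The Royster--Ziegler theorem} \cite[Th.\,1]{RZ}. {\it A non-constant holomorphic function $f$ on the unit disc $\D$ is vertically convex if and only if $\re(\xi f')\geq0$ on $\D$, where
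\begin{equation}\label{RZ}
\xi(w)=-\ii e^{\ii\mu}\bigl(1-2we^{-\ii\mu}\cos\nu+w^2e^{-2\ii\mu}\bigr)
\end{equation}
for some $\mu\in[0,2\pi[$ and $\nu\in[0,\pi]$.}

\subsection{The main theorem}\label{smain}

\begin{defn}
A function $h\colon U\to\R$ has {\it bounded passes} if for every $S$ there exist $S'$ and $C$ such that any $w_1,w_2\in S$ are joined by a path in
\[
S'\cap\{h\geq\min(h(w_1),h(w_2))-C\}.
\]
The {\it pass condition} holds if all the functions $h_{ij}$ have bounded passes.
\end{defn}

For continuous $h$ it is enough to check this when $\re w_1$ and $\re w_2$ exceed a fixed number. The other points of $S$ can first be moved to the right, within a compact set. Note also that $\prec$ is a strict partial order.

\begin{thm}\label{main}
Let $\La$ be a holomorphic diagonal matrix on a sectorial domain $U$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(U,\La)$ satisfies the pass condition;
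\item[(b)] equation \eqref{ode} has an asymptotic solution for every integrable $R$;
\item[(c)] equation \eqref{ode} has an asymptotic solution for every integrable $R$ with a single non-zero entry.
\end{enumerate}
If $Y$ is an asymptotic solution, then the asymptotic solutions are the matrices $YT$, where $T$ is constant, $T_{ii}=1$, and $T_{ij}=0$ for $i\neq j$ unless $i\prec j$. In particular, $Y$ is unique if and only if there is no pair with $i\prec j$.
\end{thm}

\begin{cor}\label{rate}
Assume the pass condition, and that there is no pair with $i\prec j$. Suppose that, in the original equation \eqref{ode}, $R=O(z^{-1-\delta})$ on closed subsectors for some $\delta>0$. Then $Y=(I_n+O(z^{-\delta}))e^{Q}$ on closed subsectors.
\end{cor}

The last part of the theorem is immediate. Indeed, $YT$ is asymptotic if and only if $e^QTe^{-Q}\to I_n$ on closed subsectors, and the entries of this matrix are $T_{ij}e^{q_i-q_j}$. It is also clear that (b) implies (c). We now prepare the proof that (a) implies (b).

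\subsection{Rescaled limits of the exponents}\label{sblow}
In this subsection $q$ is holomorphic on $U$, and both $h=\re q$ and $-h$ have bounded passes. A {\it branch} is a holomorphic map $\psi$ with $q\circ\psi=\mathrm{id}$. We write $D(p,M)$ for an open Euclidean disc.

\begin{lem}\label{branch}
For every $S$ there exist $S'$ and $M_0$ such that the following hold for $M\geq M_0$.
\begin{enumerate}
\item Let $\psi_k\colon D(p_k,M)\to S$, $k=1,2$, be branches, with $\re p_1=\re p_2$ and $\im p_1<\im p_2$. Then on the rectangle
\[
\Pi=\{p\colon|\re(p-p_1)|<M/4,\ \im p_1<\im p<\im p_2\}
\]
there is a branch $\psi\colon\Pi\to S'$ which agrees with $\psi_k$ on $\Pi\cap D(p_k,M)$ for $k=1,2$.
\item Any two branches $D(p,2M)\to S$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $S'\supseteq S$ and $C$ which serve for both $h$ and $-h$, and let $M_0=4C+1$. In (1) we may assume $\re p_1=0$. The arcs $\sigma_k=\psi_k([p_k-M/2,p_k+M/2])$ are disjoint. Their endpoints with $h=M/2$ are joined in $S'$ by a simple arc on which $h>M/4$. Their other endpoints are joined in $S'$ by a simple arc on which $h<-M/4$. After shortening the four arcs, we obtain a Jordan curve $\Gamma\subset S'$ through $\psi_1(p_1)$ and $\psi_2(p_2)$. Its inside lies in $S'$, because the complement of $S'$ is connected and unbounded.

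The closed curve $q\circ\Gamma$ consists of two horizontal segments, at the heights $\im p_k$, and of two curves in the half-planes $\pm\re p>M/4$. Its winding number is $\pm1$ around the points of $\Pi$. It is $0$ around the points of the strip $|\re p|<M/4$ lying strictly above or below $\overline\Pi$. By the argument principle, the latter points have no preimage inside $\Gamma$, while each $p\in\Pi$ has exactly one, $\psi(p)$, which is simple. This defines the branch $\psi$.

The inside of $\Gamma$ contains open sets arbitrarily close to $\psi_k(p_k)$. Their images under $q$ are open and lie in $\overline\Pi$. Hence $\psi=\psi_k$ on an open subset of the convex set $\Pi\cap D(p_k,M)$, and so on all of it.

For (2), apply (1) with $p_1=p$ and $p_2=p+\ii M/2$. Then $\Pi$ lies in both discs.
\end{proof}

\begin{prop}\label{blow}
Every sequence $t_m\to+\infty$ has a subsequence along which $\la_m=q'(\,\cdot+t_m)$ satisfies one of the following:
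\begin{enumerate}
\item[(i)] $\la_m$ is locally bounded on $\Sigma$;
\item[(ii)] $\la_m/N_m\to f'$ locally uniformly on $\Sigma$, where $N_m\to+\infty$ and $f$ is vertically convex.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $w_0\in\Sigma$ and let $g_m=q(\,\cdot+t_m)-q(w_0+t_m)$. If $g_m$ is locally bounded, (i) holds. Otherwise there is a closed rectangle $P\subset\Sigma$ containing $w_0$ such that $N_m=\|g_m\|_P\to\infty$ along a subsequence. Put $f_m=g_m/N_m$. A right inverse of $f_m$ on a fixed disc, with values in a fixed compact set, gives a branch on a disc of radius proportional to $N_m$, with values in a fixed $S$. So Lemma \ref{branch} applies to such inverses for large $m$.

We claim that $(f_m)$ is normal. If not, Zalcman's lemma gives a subsequence and a non-constant entire limit $F_1$, obtained by rescaling at points tending to some $a_1\in\Sigma$. This subsequence is not normal on $\Sigma\setminus\{a_1\}$. For otherwise, being bounded on $P$, it would be locally bounded there, hence bounded near $a_1$ by the maximum principle, and $F_1$ would be constant. A further subsequence therefore gives a non-constant entire limit $F_2$ at a point $a_2\neq a_1$.

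Each $F_k$ omits at most one value and has countably many critical values. So there is a value which both take at non-critical points. By Rouch\'e's theorem, for large $m$ the function $f_m$ has two right inverses on a fixed disc around this value, with images near $a_1$ and near $a_2$ respectively. This contradicts Lemma \ref{branch}(2), and proves the claim.

Along a subsequence $f_m\to f$, with $f(w_0)=0$ and $\|f\|_P=1$. Thus $f$ is non-constant. Let $w_1\neq w_2$ be non-critical points with $\re f(w_1)=\re f(w_2)$. For large $m$, the function $f_m$ has right inverses on fixed discs $D(f(w_k),\delta)$, which converge to the local inverses of $f$ at $w_k$. Lemma \ref{branch}(2) gives $f(w_1)\neq f(w_2)$. So the open map $f$ is injective off its critical points, and hence univalent.

Lemma \ref{branch}(1) now gives right inverses $\psi_m$ of $f_m$ on a fixed rectangle $\Pi$ containing the open segment between $f(w_1)$ and $f(w_2)$. They take values in a fixed strip $\R+\ii J'$, and they converge on $\Pi\cap D(f(w_1),\delta)$. By the theorems of Montel and Vitali, they converge on $\Pi$ to a map $\psi$ with values in $\R+\ii J'\subset\Sigma$. Since $f\circ\psi=\mathrm{id}$, the segment lies in $f(\Sigma)$.
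\end{proof}

\subsection{Local solutions}\label{sloc}
Let $d$ be the hyperbolic distance on $\D$, and $\Delta(a,r)$ the closed hyperbolic disc with centre $a$ and radius $r\geq0$. The next lemma says that a disc can be pushed uphill into a smaller disc.

\begin{lem}\label{move}
For every $r_*>0$ there exist $\kappa,s_0\in\,]0,1[$ with the following property. Let $f$ be vertically convex on $\D$, and let $a\in\D$, $0\leq r\leq r_*$, $0<s\leq s_0$. Then there is a point $a'$ with $d(a,a')\leq s$ such that every $w\in\Delta(a,r+\kappa s)$ admits a point $w'\in\Delta(a',r)$ with
\[
d(w,w')\leq2s,\qquad \re\bigl(f(w')-f(w)\bigr)\geq\kappa s\,(1-|a|^2)|f'(a)|.
\]
\end{lem}

\begin{proof}
We may assume $a=0$, $f(0)=0$ and $|f'(0)|=1$. The vertically convex maps so normalized form a compact family $\mathcal K$, by Koebe's growth theorem and the Royster--Ziegler criterion.

We first show that each $f\in\mathcal K$ admits a generator $\xi\partial_w$ of a one-parameter group of automorphisms of $\D$ with $\re(\xi f')>0$ everywhere. The field \eqref{RZ} is tangent to the unit circle, so it is such a generator. Its zeros $e^{\ii(\mu\pm\nu)}$ lie on the circle. If $\re(\xi f')$ vanishes somewhere, then $\xi f'$ is a non-zero imaginary constant. In that case, map $\D$ onto the half-plane $\im\zeta>0$ so that the field becomes a real multiple of $\zeta\partial_\zeta$ or of $\partial_\zeta$. The derivative of $f$ along the other of these two generators is $\ii c/\zeta$ or $\ii c\zeta$, with $c\in\R\setminus\{0\}$. Its real part has no zeros, and we choose the sign which makes it positive.

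Rescale $\xi$ so that its hyperbolic length is at most $1$ on $\Delta^*=\Delta(0,r_*+3)$. The inequality $\re(\xi f')>0$ on $\Delta^*$ persists in a neighbourhood of $f$ in $\mathcal K$. By compactness, there is $b>0$ such that every $f\in\mathcal K$ admits such a field with $\re(\xi f')\geq b$ on $\Delta^*$. Let $L$ be a common Lipschitz constant for $\mathcal K$ on $(\Delta^*,d)$. Take $s_0=1/2$ and $\kappa=\min\{1/2,\,b/(L+1)\}$.

Let $\Phi_s$ be the flow of $\xi$, and set $a'=\Phi_s(0)$. If $w\in\Delta(0,r+\kappa s)$, then $d(w,\Phi_s(w))\leq s$. Moreover $\Phi_s(w)\in\Delta(a',r+\kappa s)$, since $\Phi_s$ is an isometry. Let $w'$ be the point of $\Delta(a',r)$ nearest to $\Phi_s(w)$. Then $d(w,w')\leq2s$ and $\re(f(w')-f(w))\geq bs-L\kappa s\geq\kappa s$.
\end{proof}

Consider a system $Y'=(\La+R)Y$, holomorphic near a closed disc $\Delta$, and a partition of the indices into classes $\alpha,\beta,\dots$. We write $A_{\alpha\beta}$ for the blocks of a matrix $A$, and $A^\bd$ for its block-diagonal part. A {\it splitting} on $\Delta$ is a function
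\[
X=Y(Y^\bd)^{-1}-I_n,
\]
where $Y$ is a fundamental solution such that $\Psi=Y^\bd$ is invertible on $\Delta$. Then $X^\bd=0$ and $Y=(I_n+X)\Psi$. With $\widetilde R=(R+RX)^\bd$, differentiation gives
\begin{equation}\label{ric}
\Psi'=(\La+\widetilde R)\Psi,\qquad X'=[\La,X]+R(I_n+X)-(I_n+X)\widetilde R.
\end{equation}
Blocks taken from different splittings can be assembled into one, with a quadratic error.

\begin{lem}\label{mix}
There exist $\eta_0,C>0$, depending only on $n$, with the following property. Suppose that for each ordered pair $\alpha\neq\beta$ we are given a splitting $X^{\alpha\beta}$ on $\Delta$ with $\|X^{\alpha\beta}\|_\Delta\leq\eta\leq\eta_0$. Then there is a splitting $X$ on $\Delta$ such that
\[
\|X_{\alpha\beta}-(X^{\alpha\beta})_{\alpha\beta}\|_\Delta\leq C\eta^2\qquad\text{for all }\alpha\neq\beta.
\]
\end{lem}

\begin{proof}
Fix one of the given splittings, $X^0$, coming from $Y=(I_n+X^0)\Psi$. Any of them, say $X^1$, comes from a solution $YT=(I_n+X^1)\Psi_1$ with $T$ constant. We have
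\[
M:=\Psi T\Psi_1^{-1}=(I_n+X^0)^{-1}(I_n+X^1)=I_n+X^1-X^0+O(\eta^2).
\]
Hence $M^\bd=\Psi T^\bd\Psi_1^{-1}=I_n+O(\eta^2)$. So $T^\bd$ is invertible, and
\[
\Psi\,T(T^\bd)^{-1}\,\Psi^{-1}=M(M^\bd)^{-1}=I_n+X^1-X^0+O(\eta^2).
\]
Define a constant matrix $T_*$ with $T_*^\bd=I_n$, whose $(\alpha,\beta)$ block is that of the matrix $T(T^\bd)^{-1}$ attached to $X^1=X^{\alpha\beta}$. Let $X_*$ have the off-diagonal blocks $(X^{\alpha\beta})_{\alpha\beta}$, and $X_*^\bd=0$. Conjugation by $\Psi$ acts on each block separately, so
\[
\Psi T_*\Psi^{-1}=I_n+X_*-X^0+O(\eta^2),\qquad YT_*=\bigl(I_n+X_*+O(\eta^2)\bigr)\Psi .
\]
Thus $YT_*$ is a fundamental solution, and its splitting is $X_*+O(\eta^2)$.
\end{proof}

\begin{prop}\label{local}
Let $\Omega\subseteq\C$ be a simply connected domain. Let $Q_m$ be diagonal matrices, holomorphic near any given compact subset of $\Omega$ for $m$ large. Assume that each difference of two diagonal entries of $Q_m'$ satisfies {\rm(i)} or {\rm(ii)} of Proposition \ref{blow} on $\Omega$.

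Then for every compact $P\subset\Omega$ there exist a compact $P'\subset\Omega$ containing $P$, a constant $C$, and a subsequence with the following property. For $m$ in the subsequence, and $R$ holomorphic near $P'$ with $\|R\|_{P'}\leq1/C$, the system $Y'=(Q_m'+R)Y$ has a fundamental solution near $P$ with
\[
\|Ye^{-Q_m}-I_n\|_P\leq C\|R\|_{P'}.
\]
\end{prop}

\begin{proof}
If $\Omega=\C$, the limits $f$ in (ii) are affine, and we replace $\Omega$ by a disc containing $P$. By the Riemann mapping theorem, we may then assume that $\Omega=\D$ and that $P$ is a closed disc centred at $0$. We use induction on $n$.

If all differences satisfy (i), and in particular if $n=1$, solve $G'=[Q_m',G]+RG$ with $G(0)=I_n$. By Gronwall's inequality, $Y=Ge^{Q_m}$ has the required property.

Otherwise let $N=N(m)$ be the largest of the normalizing factors in (ii). Along a subsequence, every difference of entries of $Q_m'/N$ converges either to $0$ or to the derivative of a vertically convex map. Put two indices in the same class if their limit is $0$. There are at least two classes. For $i\in\alpha$ and $j\in\beta\neq\alpha$, the limit $f_{\alpha\beta}'$ depends only on the classes.

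Apply the induction hypothesis to each class and to $P$, and choose $r_*$ so that $\Delta(0,r_*)$ contains the resulting compact sets. We shall find $P'$ and $C_1$ such that, for $m$ large and $\delta:=\|R\|_{P'}\leq1$,
\begin{equation}\label{claim}
\text{there is a splitting $X$ on $\Delta(0,r_*)$ with }|X|\leq\eta:=C_1\delta/N.
\end{equation}
This is enough. Indeed, then $\widetilde R=O(\delta)$ in \eqref{ric}. For $\delta$ small, the induction hypothesis gives a block-diagonal fundamental solution $\Psi_1=(I_n+O(\delta))e^{Q_m}$ of the first equation in \eqref{ric} on $P$, and we take $Y=(I_n+X)\Psi_1$.

Let $\kappa,s_0$ be given by Lemma \ref{move}, and set $P'=\Delta(0,r_*/\kappa+r_*+4)$. Let $b>0$ be a lower bound on $P'$ for all the functions $(1-|a|^2)|f_{\alpha\beta}'(a)|$. Put
\[
s=\frac{\log4}{\kappa bN},\qquad K=\Bigl\lceil\frac{r_*}{\kappa s}\Bigr\rceil .
\]
For $m$ large, $s\leq s_0$. We prove the following statement for $k=0,\dots,K$:
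\[
(H_k)\qquad\text{if $d(0,a)\leq(K-k)s$, there is a splitting on $\Delta(a,k\kappa s)$ with $|X|\leq\eta$.}
\]
The statement $(H_0)$ holds with $Y(a)=I_n$, and $(H_K)$ gives \eqref{claim}. Below, all discs lie in $P'$, we assume $C_1\geq1$, and the constants $C$ do not depend on $m,k,a,R,C_1$.

Assume $(H_k)$ with $k<K$. Let $r=k\kappa s$, let $d(0,a)\leq(K-k-1)s$, and put $\Delta=\Delta(a,r+\kappa s)$. Fix $\alpha\neq\beta$ and take $a'$ from Lemma \ref{move} for $f=f_{\alpha\beta}$. By $(H_k)$ there is a splitting $X$ on $\Delta(a',r)$ with $|X|\leq\eta$.

Continue $X$ outwards along the geodesic radii of this disc. As long as $|X|\leq1$, equations \eqref{ric} show that $\Psi$ stays invertible and that $|X'|\leq C(N|X|+\delta)$. Now $Ns$ is constant and $\eta\leq C_1/N\to0$. By Gronwall's inequality, for $m$ large $X$ is a splitting on $\Delta(a',r+2s)\supseteq\Delta$, and $|X|\leq C\eta$ there. On this disc, \eqref{ric} gives
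\[
|X_{\alpha\beta}'-Nf'X_{\alpha\beta}|\leq C(\ep_mN\eta+\delta),
\]
where $\ep_m\to0$ depends only on the sequence $Q_m$ and on $P'$.

Given $w\in\Delta$, take $w'$ from Lemma \ref{move}, so that $|e^{N(f(w)-f(w'))}|\leq1/4$. The geodesic from $w'$ to $w$ has length at most $2s$, and $Nf$ varies by at most $C$ along it. Variation of constants along this geodesic gives
\[
|X_{\alpha\beta}(w)|\leq\eta/4+C(\ep_m\eta+\delta/N).
\]
We do this for every ordered pair $(\alpha,\beta)$ and apply Lemma \ref{mix}. The result is a splitting on $\Delta$ bounded by
\[
\eta/4+C(\ep_m\eta+\delta/N+\eta^2).
\]
With this last constant $C\geq1$, choose $C_1=4C$. For $m$ large, independently of $k$, $a$ and $R$, the bound is at most $\eta$. This proves $(H_{k+1})$.
\end{proof}

\begin{cor}\label{cells}
Assume the pass condition, and let $R$ be integrable. For every $J$ there exist a compact $P'\subset\Sigma$, a constant $C$ and, for all large integers $k$, fundamental solutions $Y_k$ on $U$ such that
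\[
\|Y_ke^{-Q}-I_n\|_{P_k(J)}\leq C\|R\|_{P'+k}.
\]
\end{cor}

\begin{proof}
Suppose not, and let $P'_m$ be a compact exhaustion of $\Sigma$. There are integers $k_m\to\infty$, with $P'_m+k_m\subset U$, for which no fundamental solution satisfies the inequality with $P'=P'_m$ and $C=m$. By Proposition \ref{blow}, applied to each $q_i-q_j$, a subsequence of $Q_m=Q(\,\cdot+k_m)$ satisfies the hypotheses of Proposition \ref{local} on $\Sigma$. Apply that proposition with $P=P_0(J)$. Since $\|R\|_{P'+k_m}\to0$ by \eqref{sumR}, we get a contradiction for large $m$.
\end{proof}

\subsection{Gluing}\label{sglue}
In this subsection we assume the pass condition.

\begin{lem}\label{mono}
For every $J$ there exist $J'\supseteq J$, $C$ and $k_0$ such that, for $k,l\geq k_0$,
\[
\max_{P_k(J)}h_{ij}\leq\max_{E_l(J')}h_{ij}+C
\]
in each of two cases: $i\not\prec j$ and $l\geq k$; or $i\prec j$ and $l<k$.
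\end{lem}

\begin{proof}
Let $h=h_{ij}$, and take $S$ containing $P_k(J)$ for all large $k$. If $i\not\prec j$, enlarge $S$ so that $\limsup h>-\infty$ at infinity in $S$. Either this upper limit is $+\infty$, or $h$ is bounded above on $S$. In both cases there is $C$ such that every $w\in S$ admits arbitrarily distant points $w'\in S$ with $h(w')\geq h(w)-C$. If $i\prec j$, let $w'$ be a maximum point of $h$ on $S$, and take $k_0>\re w'$.

In either case, join $w\in P_k(J)$ to $w'$ by a path in $S'$ on which $h\geq h(w)-C$. It meets $E_l(J')$, where $J'$ is the range of $y$ on $S'$.
\end{proof}

For a constant matrix $A$ and a compact $P\subset U$, put
\[
|A|_P=\|e^QAe^{-Q}\|_P=\max_{i,j}|A_{ij}|\exp\max_Ph_{ij}.
\]
Then $|AB|_P\leq n|A|_P|B|_P$. Sequences below are defined for large $k$, and sums are taken over large $k$. We call $(A_k)$ {\it summable} if $\sum_k|A_k|_{E_k(J)}<\infty$ for every $J$, and {\it null} if $|A_k|_{P_k(J)}\to0$ for every $J$. The same notation and terms apply to a block or an entry in a given position.

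Let $(c_k)$ be a summable sequence of entries in position $(i,j)$, and set
\begin{equation}\label{scalar}
b_k=\sum_{l\geq k}c_l\quad\text{if }i\not\prec j,\qquad b_k=-\sum_{l<k}c_l\quad\text{if }i\prec j.
\end{equation}
Then $b_k=c_k+b_{k+1}$, and $(b_k)$ is null. In the first case this follows directly from Lemma \ref{mono}. In the second, the lemma makes the terms with large $l$ uniformly small, and each fixed term tends to zero because $h_{ij}\to-\infty$.

\begin{prop}\label{glue}
If $(T_k-I_n)$ is summable, there are matrices $B_k$ such that $(B_k-I_n)$ is null and $B_k=T_kB_{k+1}$ for large $k$.
\end{prop}

\begin{proof}
The sequences $(B_k)$ with $(B_k-I_n)$ null form a group, up to finitely many terms. We must bring $T_k$ to $I_n$ by substitutions $T_k\mapsto B_k^{-1}T_kB_{k+1}$. We use induction on $n$. For $n=1$ take $B_k=\prod_{l\geq k}T_l$.

Let $n>1$, and number the indices so that no $i$ satisfies $i\prec1$. Split matrices into blocks of sizes $1$ and $n-1$. Apply the induction hypothesis to the two diagonal blocks of $T_k$. After the corresponding block-diagonal substitution,
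\[
T_k=\begin{pmatrix}1&\beta_k\\ \gamma_k&I_{n-1}\end{pmatrix},
\]
with $(\beta_k)$ and $(\gamma_k)$ summable. We look for scalars $u_k$ and columns $v_k$ such that
\[
v_k=\sum_{l\geq k}\gamma_lu_{l+1},\qquad u_k=1+\sum_{l\geq k}\beta_lv_{l+1}.
\]
If $u=(u_k)$ is bounded, Lemma \ref{mono} shows that the first series converges, and that for every $J$ and large $k$
\begin{equation}\label{vk}
|v_k|_{P_k(J)}\leq C\|u\|_\infty\sum_{l\geq k}|\gamma_l|_{E_l(J')}.
\end{equation}
For one fixed $J$, we also have $|\beta_lv_{l+1}|\leq n|\beta_l|_{E_l(J)}|v_{l+1}|_{P_{l+1}(J)}$. So the second equation is a fixed point problem for a contraction on bounded scalar sequences $(u_k)_{k\geq k_1}$, if $k_1$ is large. Its solution tends to $1$. Since $\|u\|_\infty$ does not involve $J$, estimate \eqref{vk} shows that $(v_k)$ is null.

By construction $T_k\binom{u_{k+1}}{v_{k+1}}=\binom{u_k}{v_k}$. Hence
\[
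B_k=\begin{pmatrix}u_k&0\\ v_k&I_{n-1}\end{pmatrix}\quad\text{gives}\quad
B_k^{-1}T_kB_{k+1}=\begin{pmatrix}1&\beta_k/u_k\\0&I_{n-1}-v_k\beta_k/u_k\end{pmatrix}.
\]
The sequence $(v_k\beta_k/u_k)$ is summable, so the induction hypothesis reduces the lower block to $I_{n-1}$. The upper right block remains summable, and we remove it entry by entry with \eqref{scalar}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}\label{ssuff}
Assume (a), and let $R$ be integrable. Let $J_\nu$ be an increasing exhaustion of $I$. By Corollary \ref{cells} and \eqref{sumR}, there are fundamental solutions $Y_k^\nu$ and integers $k_1<k_2<\cdots$ with
\[
\sum_{k\geq k_\nu}\|Y_k^\nu e^{-Q}-I_n\|_{P_k(J_\nu)}\leq2^{-\nu}.
\]
For $k_\nu\leq k<k_{\nu+1}$, put $Y_k=Y_k^\nu$ and $G_k=Y_ke^{-Q}$. Then $\sum_k\|G_k-I_n\|_{P_k(J)}<\infty$ for every $J$. The constant matrices $T_k=Y_k^{-1}Y_{k+1}$ satisfy $e^QT_ke^{-Q}=G_k^{-1}G_{k+1}$, so $(T_k-I_n)$ is summable.

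Take $B_k$ from Proposition \ref{glue}. The solution $Y=Y_kB_k$ does not depend on $k$, and
\[
\|Ye^{-Q}-I_n\|_{P_k(J)}=\|G_k\,e^QB_ke^{-Q}-I_n\|_{P_k(J)}\longrightarrow0
\]
for every $J$. This proves (b).\qed

\begin{proof}[Proof of Corollary \ref{rate}]
In the variable $w$, the perturbation is $O(e^{-\delta x})$ on closed subsectors. Take $J$ so large that no $h_{ij}$ tends to $-\infty$ on $\{y\in J\}$. Let $J'$ be given by Lemma \ref{mono}, and let $Y_k$ be given by Corollary \ref{cells} for $J'$. Then $T_l=Y_l^{-1}Y_{l+1}$ satisfies $|T_l-I_n|_{P_k(J)}\leq Ce^{-\delta l}$ for $l\geq k$. So $B_k=T_kT_{k+1}\cdots$ converges, with $|B_k-I_n|_{P_k(J)}\leq Ce^{-\delta k}$.

The solution $Y_kB_k$ does not depend on $k$ and obeys the desired estimate on $\{y\in J\}$. Writing it as $YT$, we get $e^QTe^{-Q}\to I_n$ on this set. By the choice of $J$, this forces $T=I_n$.
\end{proof}

\subsection{The scalar equation, and an inequality for cuts}\label{scut}
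We now assume (c). Fix $i\neq j$ and put $q=q_i-q_j$, $\la=q'$, $h=\re q$. Let $R$ have the single entry $r$ in position $(i,j)$, and let $Y$ be an asymptotic solution. Then $G=Ye^{-Q}$ solves $G'=[\La,G]+RG$. Thus $G_{jj}\equiv1$, and $u=G_{ij}$ solves
\begin{equation}\label{inhom}
u'=\la u+r.
\end{equation}
So \eqref{inhom} has a solution bounded on closed subsectors for every integrable $r$. We shall deduce from this that $h$ has bounded passes.

Let $\mathcal A$ be the Fr\'echet space of integrable holomorphic functions on $U$, with the norms $\|r\|_{L^1(S)}$. Let $\mathcal E$ be the Fr\'echet space of holomorphic $u$ for which all the norms $\|u\|_S+\|u'-\la u\|_{L^1(S)}$ are finite. The map $u\mapsto u'-\la u$ from $\mathcal E$ to $\mathcal A$ is continuous and onto, hence open. Therefore, for every $S$ there exist $S_1\supseteq S$ and $C$ such that for each $r\in\mathcal A$ some solution of \eqref{inhom} satisfies
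\begin{equation}\label{open}
\|u\|_S\leq C\|r\|_{L^1(S_1)}.
\end{equation}

\begin{lem}\label{two}
Let $S,S_1$ be as above and $S_1\Subset S_2$. If $r$ is holomorphic near $S_2$ and belongs to $L^1(S_2)$, then for $w_1,w_2\in S$
\[
\Bigl|\int_{w_1}^{w_2}e^{-q}r\,dw\Bigr|\leq Ce^{-\min(h(w_1),h(w_2))}\|r\|_{L^1(S_1)},
\]
where the integral is taken in $S$, and $C$ does not depend on $r,w_1,w_2$.
\end{lem}

\begin{proof}
For $r\in\mathcal A$ this follows from \eqref{open} and $(e^{-q}u)'=e^{-q}r$. In general, $r\to0$ at infinity in $S_1$, by the mean value inequality. For small $\ep>0$, the map $w\mapsto e^{-\ep w}$ sends $S_1\cup\{\infty\}$ homeomorphically onto a compact set which is star-shaped about $0$. By Mergelyan's theorem, $r$ is a uniform limit on $S_1$ of functions $p(e^{-\ep w})$, with $p$ a polynomial. Hence functions of the form $e^{-\delta w}p(e^{-\ep w})\in\mathcal A$, with $\delta>0$, approximate $r$ in $L^1(S_1)$ and uniformly on compact subsets of $S_1$. The inequality passes to the limit.
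\end{proof}

\begin{lem}\label{normal}
For every sequence $t_m\to+\infty$, the sequence $\la_m=\la(\,\cdot+t_m)$ is normal on $\Sigma$. Moreover, on the interior of any closed subsector there is a holomorphic function $g$ with
\[
C^{-1}\leq|g|\,(1+|\la|)\leq C.
\]
\end{lem}

\begin{proof}
Fix $S$, and let $J$ be the range of $y$ on $S$. The functions $e^{-(w-t_m)^2}$ are bounded in $\mathcal A$. Apply \eqref{open} to them and translate. We obtain uniformly bounded solutions of $u_m'=\la_mu_m+e^{-w^2}$ on $S-t_m$. A subsequence converges to some $u$ on the interior of $\R+\ii J$, and then $\la_mu_m\to u'-e^{-w^2}$.

If $u\equiv0$, then $\la_m\to\infty$ locally uniformly. Otherwise $\la_m$ is locally bounded off the zeros of $u$, and hence everywhere in this strip by the maximum principle. Since $J$ is arbitrary, $(\la_m)$ is normal.

By Marty's criterion, $\la^\#=|\la'|/(1+|\la|^2)$ is bounded on every closed subsector $S$. The function $\varphi=\frac12\log(1+|\la|^2)$ has Laplacian $2(\la^\#)^2$. In a strip of finite width containing $S$, the Green potential of the bounded density $2(\la^\#)^2\mathbf 1_S$ is bounded. So on the interior of $S$, which is simply connected, $\varphi$ differs by a bounded function from the real part of a holomorphic function $H$. Take $g=e^{-H}$.
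\end{proof}

\begin{lem}\label{cut}
For every $S$ there exist $S'\Supset S$, with interior $V$, and a constant $C$ with the following property. Let $\gamma$ be a relatively closed subset of $V$ which is a finite union of analytic arcs, and let $c\in\R$ satisfy
\[
h\leq c\ \text{ on }\gamma,\qquad\int_\gamma e^h(1+|\la|)\,|dw|\leq e^c.
\]
If $w_1,w_2\in S$ lie in different components of $V\setminus\gamma$, then $\min(h(w_1),h(w_2))\leq c+C$.
\end{lem}

\begin{proof}
Take $S_1$ as in \eqref{open}, then $S_1\Subset S_2\Subset S'$, and $g$ on $V$ as in Lemma \ref{normal}. We may assume that $h_*:=\min(h(w_1),h(w_2))\geq c+1$.

Let $\chi$ be the indicator function of the component of $V\setminus\gamma$ containing $w_1$. The distributions $\partial\chi$ and $\bar\partial\chi$ on $V$ are measures dominated by arc length on $\gamma$. So the measure $\mu=e^qg^{-1}\bar\partial\chi$ has total variation at most $Ce^c$. Put
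\[
F(w)=\frac1\pi\int\frac{e^{-(w-\zeta)^2}}{w-\zeta}\,d\mu(\zeta).
\]
Then $\bar\partial F=\mu$. Since $V$ lies in a horizontal strip of finite width,
\begin{equation}\label{F}
\|F\|_{L^1(V)}\leq Ce^c,\qquad|F(w)|\leq\frac{Ce^c}{\operatorname{dist}(w,\gamma)}\quad\text{for }w\in V\setminus\gamma.
\end{equation}
The function $\phi=\chi-e^{-q}gF$ satisfies $\bar\partial\phi=0$, so it is holomorphic on $V$. As distributions,
\[
r:=e^q\phi'=e^q\partial\chi+\la gF-\partial(gF).
\]
The first two terms are measures of total variation at most $Ce^c$. The third is a derivative of a function of $L^1$-norm at most $Ce^c$. On $S_2$, the holomorphic function $r$ equals its convolution with a fixed smooth radial kernel of small support. Hence $\|r\|_{L^1(S_2)}\leq Ce^c$, and Lemma \ref{two} gives
\[
|\phi(w_1)-\phi(w_2)|\leq Ce^{c-h_*}.
\]

Since $g$ is bounded on $V$, its derivative is bounded on $S_2$. So for a small fixed $\ep>0$ we have $|g|\geq|g(w_k)|/2$ on $D(w_k,\ep|g(w_k)|)$. On this disc $|\la|\leq C/|g(w_k)|$, and therefore $|h-h(w_k)|\leq C\ep<1$. Thus the disc does not meet $\gamma$, and \eqref{F} gives $|e^{-q}gF|\leq Ce^{c-h_*}$ at $w_1$ and $w_2$. We conclude that
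\[
1=\chi(w_1)-\chi(w_2)\leq Ce^{c-h_*}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessity}\label{snec}
Fix $S$, take $S'$ and $V$ from Lemma \ref{cut}, and let $J'$ be the range of $y$ on $S'$. Fix $t$ such that $S'\supset[t-1,\infty[\,+\,\ii J'$. Let $w_1,w_2\in S$ have real parts $t<x_1\leq x_2$. Suppose that they lie in different components of $V\cap\{h>c\}$. It suffices to prove that
\begin{equation}\label{goal}
\min(h(w_1),h(w_2))\leq c+C,
\end{equation}
with $C$ independent of $w_1,w_2,c$. We shall construct a cut to which Lemma \ref{cut} applies.

For $x\geq t$, call $E_x(J')$ a {\it barrier} if it contains a point where $h\leq c$, and if either $x=t$ or it contains a point where $|\la|\leq1$. By the normality in Lemma \ref{normal}, $|\la|\leq C$ on all barriers. Hence $h\leq c+C$ on them. A barrier with $x_1\leq x\leq x_2$ either contains one of the two points or separates them in $V$. In both cases \eqref{goal} follows, by Lemma \ref{cut} in the second.

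Assume that there is no such barrier. The numbers $x>t$ for which $E_x(J')$ is not a barrier form an open set. Let $]a,b[$ be its component containing $[x_1,x_2]$, where possibly $b=\infty$. Let $W$ be the interior of $]a,b[\,+\,\ii J'$. Then $|\la|>1$ on $W\cap\{h\leq c\}$. Moreover, a closed vertical side of $W$ is a barrier as soon as it contains a point where $h\leq c$.

Let $\Omega$ be the component of $W\cap\{h>c\}$ containing $w_1$. Let $\widehat\Omega$ be the union of the maximal trajectories of $\nabla h$ in $W$ which meet $\Omega$. It is open, connected and invariant under the flow. Since $h$ is monotone on trajectories, $\widehat\Omega\cap\{h>c\}=\Omega$. It follows that $w_2$ is not in the closure of $\widehat\Omega$, and that the boundary $Z$ of $\widehat\Omega$ in $W$ is a union of trajectories contained in $\{h\leq c\}$.

Along a trajectory in $Z$, the function $\im q$ is constant. Parametrized by $h$, the trajectory has speed $1/|\la|<1$. So an end at which $h$ stays bounded converges to a point of $\partial W$, while an end at which $h\to-\infty$ goes to infinity. By the Jordan curve theorem, the trajectory divides $W$ into two components and is their common boundary in $W$.

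Let $p$ be the last point of the segment $[w_1,w_2]$ in the closure of $\widehat\Omega$. Then $p\in Z$. Let $\ell$ be its trajectory, and let $W_1\supseteq\widehat\Omega$ and $W_2$ be the components of $W\setminus\ell$. We claim that $w_2\in W_2$.

Choose a neighbourhood $B\subset W$ of $p$ which $q$ maps conformally onto an open square with sides parallel to the axes. The set $\widehat\Omega\cap B$ is a union of slices $\im q=\text{const}$, and the heights of these slices form an interval. Indeed, otherwise some slice contained in $Z$ would lie between two slices contained in $\widehat\Omega$. Its trajectory meets $B$ only in that slice, so it would separate the two others in $W$. This contradicts the connectedness of $\widehat\Omega$.

The interval of heights has $\im q(p)$ as an endpoint, so $\widehat\Omega$ and $W_1$ coincide near $p$. The segment $]p,w_2]$ avoids both $\widehat\Omega$ and $\ell$. Hence it lies in $W_2$, as claimed.

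Let $\gamma$ be the intersection of $V$ with the union of $\ell$ and those closed vertical sides of $W$ on which $\ell$ ends. These sides are barriers. A path from $w_1$ to $w_2$ in $V\setminus\gamma$ could leave $W$ only through a vertical side at positive distance from $\ell$, and would have to return through the same side. It could then be replaced by a path in $W\setminus\ell$, which is impossible. So $\gamma$ separates $w_1$ from $w_2$ in $V$. Finally,
\[
\int_\ell e^h(1+|\la|)\,|dw|\leq2\int_\ell e^h\,|dh|\leq2e^c,
\]
and the at most two barriers contribute at most $Ce^c$. Lemma \ref{cut}, with $c+C$ in place of $c$, gives \eqref{goal}. Thus (c) implies (a), and Theorem \ref{main} is proved.\qed

\section{The case of the $L$-condition}\label{sL}

We return to the variable $z$ and recall the setting of \cite{CGM}. Fix $a>0$ and an open interval $\Theta=\,]\tau_{\min},\tau_{\max}[$. For $\tau\in\Theta$ and $b\geq a$, consider the line
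\[
\ell(\tau,b)=\{z\colon\tau<\arg z<\tau+\pi,\ \im(ze^{-\ii\tau})=b\},
\]
oriented in the direction $e^{\ii\tau}$. The matrices $\La$ and $R$ are holomorphic near the union of these lines. The interior $U$ of the union is a sectorial domain, with $I=\,]\tau_{\min},\tau_{\max}+\pi[$. The following are required for every compact interval $\Theta'\subset\Theta$.
\begin{itemize}
\item {\it $L$-condition}: for each $(i,j)$, the increments of $h_{ij}$ over oriented segments of the lines $\ell(\tau,b)$, with $\tau\in\Theta'$ and $b\geq a$, form a set bounded above or bounded below.
\item {\it Good decay}: $\int_{\ell(\tau,b)}|R|\,|dz|$ is finite, and tends to $0$ as $b\to\infty$, uniformly for $\tau\in\Theta'$.
\end{itemize}

\begin{prop}
In this setting, good decay is equivalent to integrability. The $L$-condition implies the pass condition and the absence of pairs $i\prec j$.
\end{prop}

\begin{proof}
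Assume good decay. For fixed $\tau$ and large $b_0$, the entries of $R$ belong to the Hardy space $H^1$ of the half-plane swept by $\ell(\tau,b)$, $b>b_0$. The measure $d\rho\,d\theta$ gives mass at most $2\pi r$ to any disc of radius $r$. By Carleson's embedding theorem \cite[Ch.\,II]{Gar}, $H^1$ functions are integrable for such a measure. Finitely many of these half-planes cover a given closed subsector, up to a relatively compact set. So $R$ is integrable.

Conversely, assume integrability. By \eqref{sumR}, the numbers $e^k\sup\{|R(z)|\colon z\in S,\ e^{k-1}\leq|z|\leq e^k\}$ are summable for every $S$. Outside a compact set, the lines with $\tau\in\Theta'$ lie in one closed subsector. Each meets the $k$-th annulus in length at most $2e^k$, and misses it if $e^k<b$. Good decay follows.

Assume the $L$-condition. On a fixed line, $h=h_{ij}$ is bounded below towards one of the two ends, so $i\not\prec j$. Given $S$, choose $\Theta'=[\tau_0,\tau_1]$ and $0<\ep<\min(\tau_1-\tau_0,\pi/8)$ such that the arguments of $S$ lie in $[\tau_0+2\ep,\tau_1+\pi-2\ep]$. Suppose that the increments of $h$ are bounded below. The other case is the mirror image of this one, with the lines travelled backwards.

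Start from a point $z\in S$ of large modulus. Let $\tau$ be the point of $\Theta'$ nearest to $\arg z-\pi/2$, and move in the direction $e^{\ii\tau}$ until the argument equals $\tau+2\ep$. After a bounded number of such steps we reach the ray $\arg z=\tau_0+2\ep$. A step starting at $z$ runs along a line with $b\geq|z|\sin2\ep$, so all the lines used are admissible.

Given two points on this ray, move from the nearer one in the direction $e^{\ii(\tau_0+\ep)}$, and from the farther one in the direction $e^{\ii\tau_0}$. The two half-lines meet. Thus any two distant points of $S$ reach a common point by a bounded number of oriented segments, inside a fixed closed subsector. Along these paths $h$ drops by a bounded amount, so it has bounded passes.
\end{proof}

\section{ODEs with not-necessarily meromorphic coefficients}\label{sapp}

\subsection{Exponents of power type}
Assume that, for each $i\neq j$, either $h_{ij}$ is bounded on closed subsectors, or
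\begin{equation}\label{pw}
q_i-q_j=\la_{ij}z^{\sigma_{ij}}(1+o(1)),\qquad\la_{ij}\neq0,\quad\sigma_{ij}>0,
\end{equation}
on closed subsectors. This covers the generalized polynomials of \cite[Sect.\,3]{CGM}. In case \eqref{pw}, let $n_{ij}$ be the number of $\theta\in I$ with $\re(\la_{ij}e^{\ii\sigma_{ij}\theta})=0$. It counts the Stokes rays of the pairs $(i,j)$ and $(j,i)$ in $U$.

\begin{thm}\label{power}
An asymptotic solution exists for every integrable $R$ if and only if $n_{ij}\leq1$ for all pairs of type \eqref{pw}. In that case, it is unique if and only if $n_{ij}=1$ for all these pairs.
\end{thm}

\begin{proof}
A function $h_{ij}$ bounded on closed subsectors has bounded passes, and then $i\not\prec j$. Consider a pair of type \eqref{pw}, drop the indices, and put $c(y)=\re(\la e^{\ii\sigma y})$. By Cauchy's estimates, on closed subsectors and with $\log z=x+\ii y$,
\[
h=e^{\sigma x}(c(y)+o(1)),\qquad\partial_xh=\sigma e^{\sigma x}(c(y)+o(1)),\qquad\partial_yh=e^{\sigma x}(c'(y)+o(1)).
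\]
The zeros of $c$ are simple, so $i\prec j$ if and only if $c<0$ on $I$. By Theorem \ref{main}, it remains to show that both $\pm h$ have bounded passes exactly when $c$ has at most one zero in $I$.

If there are two zeros, then after a change of sign there are $y_1<y_2<y_3$ in $I$ at which $c$ has the signs $+,-,+$. The function $h$ tends to $+\infty$ on the two outer rays. In any closed subsector, it is bounded above on the middle ray, which separates them. So the passes are not bounded.

Suppose that there is at most one zero; the following argument applies to both $h$ and $-h$. We work on $\{x\geq t,\ y\in J\}$, with $t$ large and with the zero, if any, inside $J$. If $c<0$ on $I$, then $h$ increases when we move to the left, and we join any two points through the compact segment $E_t(J)$.

Otherwise choose $\ep>0$ so small that $J_+=\{y\in J\colon c(y)\geq\ep\}$ is a non-empty interval, and that $\{y\in J\colon|c(y)|\leq\ep\}$ is empty or an interval around the zero on which $c'\neq0$. A point with $|c(y)|\leq\ep$ moves vertically to $\{y\in J_+\}$ with $h$ increasing. A point with $c(y)<-\ep$ moves left to $E_t(J)$ with $h$ increasing, and then along $E_t(J)$ to $\{y\in J_+\}$ with a bounded loss. Finally, two points with $y\in J_+$ move to the right with $h$ increasing, until they can be joined by a vertical segment on which $h$ exceeds both initial values.
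\end{proof}

\begin{example}
Let $Q=\operatorname{diag}(0,z^{1/4},\ii z^{1/4})$. The Stokes directions of the three pairs are $0$, $2\pi$ and $3\pi$ modulo $4\pi$. No interval of length less than $\pi$ contains one from each family, so there is no adequate tuple in the sense of \cite[Def.\,3.9]{CGM}. Theorem \ref{power} gives a unique asymptotic solution on $0<\arg z<6\pi$.
\end{example}

\subsection{A system without dichotomy}
Levinson's dichotomy holds along a path if, for each $(i,j)$, the increments of $h_{ij}$ over its oriented subarcs form a set bounded above or bounded below.

\begin{prop}\label{nodich}
Let $U=\{z\in\widetilde{\C^*}\colon|z|>1\}$, $w=\log z$, and
\[
Q=\operatorname{diag}\bigl(0,\ \ii w^2,\ 2\ii w^2+\sqrt w\,e^{\ii w}\bigr),\qquad\La=dQ/dz.
\]
For every integrable $R$, equation \eqref{ode} has a unique asymptotic solution. Levinson's dichotomy fails along every path which goes to infinity in a closed subsector.
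\end{prop}

\begin{proof}
For $i\neq j$, the function $h=h_{ij}$ satisfies $h=bx(y+o(1))$ and $\partial_yh=bx(1+o(1))$ on closed subsectors, with $b\in\{\pm2,\pm4\}$. In particular $i\not\prec j$. Let $b>0$; the other case is symmetric. Given $J$, fix $y_*>\max(0,\max J)$. Take points $w_1,w_2$ with imaginary parts in $J$ and large real parts $x_1\leq x_2$. Move both vertically to the line $y=y_*$, so that $h$ increases. On the horizontal segment between the resulting points, $h\geq bx_1(y_*-o(1))\geq h(w_1)$. Hence the pass condition holds, and Theorem \ref{main} applies.

Suppose that the dichotomy holds along a path going to infinity in a closed subsector. For $k\geq k_0$, with $k_0$ large, let $w_k$ be its first point with real part $k\pi$. We have $h_{ij}(w_k)=O(k)$, and the increments of this sequence are bounded on one side. Therefore
\[
\sum_{k=k_0}^m|h_{ij}(w_{k+1})-h_{ij}(w_k)|=O(m).
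\]
The same estimate then holds for $h_{31}-2h_{21}$. But this function takes the value $(-1)^ke^{-\im w_k}\re\sqrt{w_k}$ at $w_k$, so its sum is at least a positive multiple of $m^{3/2}$. This is a contradiction.
\end{proof}

\end{document}
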